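\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathrm B}
\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\V}{\mathrm V}
\newcommand{\Line}{\mathrm L}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Cen}{\mathbf C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1}}

\begin{document}

\title{Bounding the vertex-stabiliser of a $4$-valent arc-transitive graph\\ by a chain of centralisers}
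\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poto\v{c}nik, Spiga and Verret proved that a connected $4$-valent $G$-arc-transitive graph $\Gamma$ with dihedral local action satisfies $|\V\Gamma|\ge 2|G_v|\log_2(|G_v|/2)$, unless it is a Praeger--Xu graph or belongs to an explicit finite list. They also determined when equality holds. We give an elementary proof of the whole theorem. It uses neither the Classification of Finite Simple Groups nor any machine computation beyond the published census of small $3$-valent arc-transitive graphs.
\end{abstract}

\section{Introduction}

How many vertices does a graph need in order to support a vertex-stabiliser of a given order? For arc-transitive graphs of valency $4$ the answer is known exactly, but its proof passes through a case-by-case study of the finite simple groups. The purpose of this paper is to obtain the same answer by counting conjugates of involutions.

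All graphs and groups are finite. A graph $\Gamma$ is \emph{$G$-arc-transitive} if $G\le\Aut(\Gamma)$ is transitive on ordered pairs of adjacent vertices. We write $\V\Gamma$ for the vertex set and $\D_n$ for the dihedral group of order $2n$.

In a connected $3$-valent $G$-arc-transitive graph, $|G_v|\le48$ by Tutte's theorem~\cite{Tutte}. No such bound exists in valency $4$. For $r\ge3$ and $1\le s<r$, the graph $\C(r,s)$ of Praeger and Xu~\cite{PX} has vertex set $\ZZ_r\times\FF_2^s$, with $(i;\epsilon_1,\dots,\epsilon_s)$ joined to $(i+1;\epsilon_2,\dots,\epsilon_{s+1})$. It admits an arc-transitive group with $|G_v|=2^{r-s+1}$. By work of Gardiner~\cite{Gardiner}, stabilisers of order greater than $2^43^6$ arise in valency $4$ only in the following situation.

\begin{definition}
The pair $(\Gamma,G)$ is \emph{locally-$\D_4$} if $\Gamma$ is a connected $4$-valent $G$-arc-transitive graph and $G_v$ induces $\D_4$ on the neighbours of a vertex $v$.
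\end{definition}

\begin{theorem}[Poto\v{c}nik, Spiga and Verret~\cite{PSV}]\label{main}
For a locally-$\D_4$ pair $(\Gamma,G)$, at least one of the following holds:
\begin{description}
\item[$(A)$] $\Gamma\cong\C(r,s)$ with $r\ge3$ and $1\le s\le r/2$;
\item[$(B)$] $(\Gamma,G)$ appears in Table~\ref{sol} or Table~\ref{nsol};
\item[$(C)$] $|\V\Gamma|\ge2|G_v|\log_2(|G_v|/2)$.
\end{description}
If equality holds in $(C)$ and $(A)$ fails, then $(\Gamma,G)$ is $(\Gamma_t^+,G_t^+)$ or $(\Gamma_t^-,G_t^-)$ for some $t\ge2$.
\end{theorem}

The proof in~\cite{PSV} is an induction on minimal normal subgroups. It needs estimates for the $2$-ranks of all finite simple groups, followed by several searches in \texttt{Magma}. The Classification also underlies the generalisation by Spiga and Verret~\cite{SV}, and the recent theorem of Barbieri, Sabatini and Spiga on base sizes~\cite{BSS}, which gives a bound without the logarithmic factor. The earlier arguments that avoid the Classification~\cite{PV,Verret} give much weaker bounds.

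\subsection{Structure of the paper and sketch of the proof of Theorem~\ref{main}}

Write $|G_v|=2^{t+1}$, so that $(C)$ reads $|G|\ge8t4^t$. A subgroup $P$ of index $2$ in $G_v$ is generated by $t$ consecutive terms of a sequence of involutions $x_i=x_0^{a^i}$. If all the $x_i$ commute, then $\Gamma$ is a Praeger--Xu graph. Otherwise, let $d$ be the least distance at which two of them do not commute. Then $x_{k-d}$ centralises $x_0,\dots,x_{k-1}$ but not $x_k$, for every $k<2d$. Hence
\[
G>\Cen_G(x_0)>\Cen_G(x_0,x_1)>\dots>\Cen_G(x_0,\dots,x_{2d-1}),
\]
and $|G|\ge4^d$. In the extremal case $d=t$, the first index is $4t$, the second is $4$, and the last group has order $2$. This accounts exactly for $8t4^t$. The rest of the proof shows that in the other cases the indices are larger.

Section~\ref{exc} describes the exceptions and Section~\ref{chains} sets up the chain. Sections~\ref{ab} and~\ref{nab} treat abelian and non-abelian $P$, and Section~\ref{proof} assembles the proof. One estimate, Theorem~\ref{key}, is proved afterwards in Section~\ref{proofkey}.

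\medskip
\noindent\textbf{Remark.} The sequence $(x_i)$ goes back to Tutte~\cite{Tutte} and Sims~\cite{Sims}. It is used in~\cite{PSV} inside a normal $2$-subgroup, and our normalisation of $a$ in the case of equality follows that paper. The bound $|G|\ge4^d$ is in the spirit of the measuring argument of Chermak and Delgado~\cite{CD}. We quote the commutator relations of $P$ (Lemma~\ref{conc}). To name the exceptions we also quote Theorem~\ref{census}, Gasch\"utz's splitting theorem, and the covering groups of $\PSL(2,7)$ and $\Alt(6)$.

\section{Exceptions in Theorem~\ref{main}}\label{exc}

\subsection{The graphs $\Gamma_t^+$ and $\Gamma_t^-$}

These graphs come from~\cite{gamma}. The group $G_t^\pm$, of order $8t4^t$, is generated by $x_i$ $(i\in\ZZ_{2t})$, $a$, $b$ and a central involution $z$, subject to
\begin{equation}\label{pres}
\begin{gathered}
x_i^2=b^2=1,\qquad [x_i,x_{i+t}]=z,\qquad [x_i,x_j]=1\quad(j\ne i+t),\\
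x_i^a=x_{i+1},\qquad x_i^b=x_{t-1-i},\qquad a^b=a^{-1},
\end{gathered}
\end{equation}
together with $a^{2t}=1$ for $G_t^+$ and $a^{2t}=z$ for $G_t^-$. Let $\Cos(G,H,a)$ denote the graph on the right cosets of $H$ with edges $\{Hg,Hag\}$. Then $\Gamma_t^\pm=\Cos(G_t^\pm,\gen{x_0,\dots,x_{t-1},b},a)$.

\subsection{The graphs in Table~\ref{sol} and Table~\ref{nsol}}

We write $\Line(X)$ for the line graph of $X$, $\B(X)$ for its bipartite double, and $F_n$ for the connected $3$-valent arc-transitive graph of order $n$, when it is unique. The graph $\C^{\pm1}(3,3,3)$ is defined in~\cite[Definition~2.2]{GP}. The other constructions start from a $3$-valent graph $\Delta$.
\begin{itemize}
\item $\mathrm{AG}(\Delta)$ has the arcs as vertices, $\xi$ being joined to each arc $\xi'$ that continues it to a $2$-arc. The vertices of $\mathrm{A^2G}(\Delta)$ are the ordered pairs of arcs, with $(\xi,\eta)$ joined to $(\eta,\xi')$.
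\item $\mathrm{A_3G}(\Delta)$ has the paths of length $2$ as vertices, two being joined when their union is a path of length $3$.
\item If $\Delta$ is bipartite with colours $0$ and $1$, the vertices of $\HC(\Delta)$ are the pairs $(e,i)$ with $e$ an edge and $i\in\ZZ_4$. Here $(e,i)$ is joined to $(e',i+1)$ when $e\ne e'$ meet in a vertex of colour $i\bmod 2$.
\end{itemize}
The tables are those of~\cite{PSV}, and we take their rows as given examples. Five rows are recognised below by a uniqueness argument rather than by an explicit isomorphism.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$\Gamma$&$|\V\Gamma|$&$|G_v|$&$G$\\\hline
$\Line(F_6)$&9&8&$\ZZ_3^2\rtimes\D_4$\\
$\B(\Line(F_6))$&18&8&$(\ZZ_3^2\rtimes\ZZ_2)\rtimes\D_4$\\
$\C_5\Box\C_5$&25&8&$\ZZ_5^2\rtimes\D_4$\\
$\Line(F_{18})$&27&8&$3^{1+2}_+\rtimes\D_4$\\
$\C^{\pm1}(3,3,3)$&81&16&$(\ZZ_3^3\rtimes\ZZ_2)\rtimes\Sym(4)$\\\hline
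\end{tabular}
\caption{The exceptions with $G$ soluble}\label{sol}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$\Gamma$&$|\V\Gamma|$&$|G_v|$&$G$\\\hline
$\Line(F_{10})$&15&8&$\Sym(5)$\\
$\mathrm{AG}(F_{10})$&30&8&$\Sym(5)\times\ZZ_2$\\
$\Line(\B(F_{10}))$&30&8&$\Sym(5)\times\ZZ_2$\\
$\B(\Line(F_{10}))$&30&8&$\Sym(5)\times\ZZ_2$\\
$\Line(F_{14})$&21&16&$\PGL(2,7)$\\
$\B(\Line(F_{14}))$&42&16&$\PGL(2,7)\times\ZZ_2$\\
$\HC(F_{14})$&84&16&$\PSL(2,7)\rtimes\D_4$\\
$\Line(F_{30})$&45&16, 32&index $\le2$ in $\PGaL(2,9)$, not $\Sym(6)$\\
$\B(\Line(F_{30}))$&90&16, 32&index $\le2$ in $\PGaL(2,9)\times\ZZ_2$\\
$\mathrm{A_3G}(F_{30})$&90&16&$\PGaL(2,9)$\\
$\Line(F_{90})$&135&32&$3.\Alt(6).\ZZ_2^2$\\
$\HC(F_{30})$&180&32&$\Sym(6)\rtimes\D_4$\\
$\mathrm{A^2G}(F_{30})$&8100&512&$\PGaL(2,9)\wr\ZZ_2$\\\hline
\end{tabular}
\caption{The exceptions with $G$ insoluble}\label{nsol}
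\end{table}

\begin{theorem}[Tutte~\cite{Tutte}; Conder and Morton~\cite{CM}]\label{census}
An arc-transitive group of automorphisms of a connected $3$-valent graph is $k$-arc-regular for some $k\le5$, with arc-stabiliser of order $2^{k-1}$. Among such graphs,
\begin{itemize}
\item the $3$-arc-transitive ones of order at most $21$ are $F_6$, $F_{10}$, $F_{14}$, $F_{18}$ and $\B(F_{10})$;
\item the $4$-arc-transitive ones of order at most $64$ are $F_{14}$ and $F_{30}$;
\item the $5$-arc-transitive ones of order at most $170$ are $F_{30}$ and $F_{90}$.
\end{itemize}
\end{theorem}

The automorphism groups of $F_{10}$, $F_{14}$ and $F_{30}$ are $\Sym(5)$, $\PGL(2,7)$ and $\PGaL(2,9)$. The last two graphs are bipartite, with colour-preserving groups $\PSL(2,7)$ and $\Sym(6)$.

\section{The chain of centralisers}\label{chains}

We write $\Cen(X)$ for the centraliser of $X$ in $G$.

\begin{definition}
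A \emph{system} is a triple $(G,P,a)$, with $P\le G$, $|P|\ge4$ and $a\in G$, such that
\begin{description}
\item[(S1)] $|P:P\cap P^a|=2$;
\item[(S2)] $G=\gen{P,a,b}$ for some $b$ that normalises $P$ and satisfies $(a^{-1})^b\in PaP$;
\item[(S3)] $\bigcap_iP^{a^i}=1$.
\end{description}
It is \emph{non-abelian} if $P$ is non-abelian.
\end{definition}

\begin{lemma}\label{gens}
If \textup{(S1)} and \textup{(S2)} hold, then $K=\bigcap_iP^{a^i}$ is normal in $G$. If $K=1$, then $|P|=2^t$ for some $t$, and there is a unique $x_0\ne1$ such that $x_i=x_0^{a^i}$ lies in $P$ for $0\le i<t$. Moreover, $|\gen{x_0,\dots,x_{k-1}}|=2^k$ for $k\le t$.
\end{lemma}

\begin{proof}
Let $J_k=\bigcap_{i=0}^kP^{a^{-i}}$. Then $|J_k:J_{k+1}|\le2$ and $J_{k+1}=J_k\cap J_k^{a^{-1}}$, so the index is $2$ until we reach $J_t=K$. Take $x_0\in J_{t-1}\setminus K$. Then $x_i\in J_{t-1-i}\setminus J_{t-i}$, whence $J_{t-k}=\gen{K,x_0,\dots,x_{k-1}}$. Both $x_0$ and $a$ normalise $K$, so $K$ is the core of $P$ in $\gen{P,a}$. Finally, $b$ normalises $P$ and $\gen{P,a}$.
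\end{proof}

A locally-$\D_4$ pair gives a system as follows. The neighbours of a vertex fall into two blocks of size $2$. Let $P$ be the subgroup of index $2$ in $G_v$ fixing both blocks, and take neighbours $v_-$, $v_+$ in different blocks. Choose $a\in G$ with $(v_-,v)^a=(v,v_+)$ and $b\in G_v$ with $v_+^b=v_-$. Then $P\cap P^a=G_{vv_+}$, which gives (S1). The element $a^ba$ maps $(v_-^b,v)$ to $(v_+,v)$, so it lies in $P$. With connectivity this gives (S2), and (S3) follows because $K\le G_v$ is normal in $G$. We have
\[
G_v=P\gen b,\qquad |G_v|=2^{t+1},\qquad \Gamma=\Cos(G,G_v,a).
\]
Call the pair \emph{small} if $|G|\le8t4^t$, that is, if $|\V\Gamma|\le t2^{t+2}$. Our task is to classify the small pairs.

In any system, $E=\gen{x_i:i\in\ZZ}$ is the normal closure of $P$ in $\gen{P,a}$, so it is normal in $G$. Modulo $E$, the element $b$ inverts $a$. Thus, in the case of a graph, $a$ permutes the $E$-orbits on vertices cyclically and $b$ reverses their cyclic order. Let $d\ge2$ be least with $[x_0,x_d]\ne1$, with $d=\infty$ if $E$ is abelian. If $d\le t$, put $\sigma=t-d$.

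The next lemma belongs to the work of Glauberman~\cite{Glauberman}, Currano~\cite{Currano} and Djokovi\'c~\cite{Djokovic}. In the language of Maru\v{s}i\v{c} and Nedela, Lemma~\ref{gens} says that $P$ is \emph{concentric}, and we use their formulation~\cite[Theorem~5.5]{MN}; see also~\cite[Section~1.2]{XZZ}.

\begin{lemma}\label{conc}
If $d<t$, then $[x_i,x_j]\in\gen{x_{i+\sigma},\dots,x_{j-\sigma}}$ whenever $0<j-i<t$.
\end{lemma}

\begin{lemma}\label{rev}
After multiplying $b$ by an element of $P$, we have $(a^{-1})^b=x_0^\varepsilon a$ with $\varepsilon\in\{0,1\}$, and $x_{t-1-i}^b=x_i$ for $-d<i\le d$. Hence any string of at most $2d$ consecutive $x_i$ is reversed by some element of $G$.
\end{lemma}

\begin{proof}
An element of $PaP$ is $P$-conjugate to some $ya$ with $y\in P$. Let $j$ be least with $y\in\gen{x_0,\dots,x_j}$. If $j\ge1$, then $(ya)^{x_j}=x_jyx_{j-1}a$ has a smaller value of $j$. So we may assume that $a'=(a^{-1})^b$ equals $x_0^\varepsilon a$.

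Now $x_{t-1}$ is the only non-trivial element whose first $t$ conjugates under $a^{-1}$ lie in $P$. The first $t$ conjugates of $x_0$ under $a'$ lie in $P$, so $x_{t-1}^b=x_0$. Since $x_i^{a'}=x_{i+1}$ for $|i|<d$, the formula follows. For the last assertion, compose $b$ with powers of $a$.
\end{proof}

From now on $b$ is chosen in this way. For $d<\infty$, put
\[
\Cen_k=\Cen(x_0,\dots,x_{k-1}),\qquad c_k=|\Cen_k:\Cen_{k+1}|,\qquad\text{so that}\qquad |G|=c_0\cdots c_{k-1}|\Cen_k|.
\]
Thus $c_k$ is the length of the $\Cen_k$-orbit of $x_k$, and also of the $\Cen(x_1,\dots,x_k)$-orbit of $x_0$. Let $\nu$ be the number of conjugates of $x_0$ that do not commute with $x_0$. It is even, since $x_0$ pairs them off.

\begin{lemma}\label{chain}
We have $c_0\ge c_1\ge\dots\ge c_{2d-1}\ge2$ and $c_0\ge\nu+3d-2\ge3d$. Moreover, $c_1\ge3$ and $c_0\ge c_1+\nu+1$.
\end{lemma}

\begin{proof}
The second description of $c_k$ shows that the sequence is non-increasing. For $k<2d$, the set $\Cen_k\setminus\Cen_{k+1}$ contains $x_{k-d}$. For $k<d$ it also contains $x_{k-d}^{x_k}$, and for $k=0$ it contains $\nu$ conjugates of $x_0$. This proves the first sentence. By Lemma~\ref{rev}, the $\Cen_1$-orbit of $x_1$ contains $x_1$, $x_1^{x_{1-d}}$ and $x_{-1}$, of which only the last commutes with $x_{1-d}$. This orbit omits $x_0$ and the $\nu$ conjugates not commuting with $x_0$.
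\end{proof}

When a certain index equals $2$, the system can be enlarged.

\begin{lemma}\label{ext}
Suppose that $d\le t\le2d-2$ and $[x_0,x_d]\notin K=\Cen(E)$. Suppose also that $x_0$ and $x_t$ normalise $W=\gen{x_\sigma,\dots,x_d}$ and induce commuting automorphisms of it. Put $H=\Cen(W)\gen{x_0,x_t}$. If $c_{d-\sigma+1}=2$, then $(G/K,H/K,aK)$ is a non-abelian system with $|H/K|\ge2^{t+1}$.
\end{lemma}

\begin{proof}
Let $H_0=\Cen(W)$, which contains $x_1,\dots,x_{t-1}$. Of $x_\sigma$ and $x_d$, the element $x_0$ moves only the second and $x_t$ only the first, so $|H:H_0|=4$. By hypothesis $|H_0:H_0\cap H_0^a|=2$, and $x_1\in H_0\setminus H_0^a$. Hence $H_0\le\gen{H_0^a,x_1}\le H^a$. Also $x_t\in H^a$, while $x_0\notin H^a$ because $H^a$ centralises $x_d$. This proves (S1), and it shows that $\bigcap_iH^{a^i}=K$.

By Lemma~\ref{rev}, $a^{\sigma-1}ba^\sigma$ reverses $x_0,\dots,x_t$ and conjugates $a^{-1}$ to $x_\sigma^\varepsilon a$. This gives (S2). Finally, $H/K$ is non-abelian since $x_0,x_d\in H$, and $|H_0:K|\ge c_{d-\sigma+1}\cdots c_{2d-1}\ge2^{t-1}$.
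\end{proof}

Most of the exceptions come from the next lemma. Say that $\Gamma$ \emph{lies over} a connected $3$-valent graph $\Delta$ if $G$ acts on $\Delta$ and there is a $G$-equivariant covering $\Gamma\to\Line(\Delta)$.

\begin{lemma}\label{cover}
Let $(\Gamma,G)$ be a small pair with $t\le4$ that lies over $\Delta$ and is not in the tables. Then $(t,\Delta)$ is $(2,F_6)$, $(3,F_{14})$, $(3,F_{30})$ or $(4,F_{30})$, and the $E$-orbits on $\V\Gamma$ do not map bijectively onto the edge set of $\Delta$.
\end{lemma}

\begin{proof}
The kernel $K$ of the action on $\Delta$ is semiregular on $\V\Gamma$, so $P$ embeds in an arc-stabiliser of $G/K$. Thus $\Delta$ is $(t+1)$-arc-transitive. It has at most $t2^{t+2}$ edges, so it is listed in Theorem~\ref{census}. The case $(2,F_{14})$ would force $|G|\ge336>256$. If the covering has degree $1$, each remaining case is in the tables. Otherwise $(t,\Delta)$ is $(2,F_{10})$ or one of the four cases stated.

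In the case $(2,F_{10})$ we have $|K|=2$ and $G/K=\Sym(5)$. As $G_v$ maps isomorphically onto a Sylow $2$-subgroup of $G/K$, Gasch\"utz's theorem gives $G=\Sym(5)\times K$. Fix the images of $x_0$, $a$, $b$ in $\Sym(5)$. The pair is determined by one of their eight lifts. Twisting by the sign character matches these lifts in four couples, one of which does not generate $G$. So there are at most three pairs, and they are the three of order $30$ in Table~\ref{nsol}.

In the other cases $\Delta$ is bipartite, $E$ preserves the colours and $a$ interchanges them. Suppose that each of the $j\le5$ orbits of $E$ maps bijectively. Label the vertices of $\Gamma$ by pairs $(e,i)$, where $e$ is an edge of $\Delta$ and $i\in\ZZ_j$ indicates the orbit of $v^{a^i}$. The edges of $\Gamma$ are the $E$-images of the edges $\{v^{a^i},v^{a^{i+1}}\}$, so adjacency is given by the rule defining $\HC(\Delta)$. If $j\ge3$, then $a^j\in EG_v$ fixes every orbit whereas $b$ does not. Hence $a^j\in E$ and $j$ is even. Therefore $\Gamma$ is $\B(\Line(\Delta))$ or $\HC(\Delta)$.

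The maps $(e,i)\mapsto(e^g,\pm i+k)$, with $g\in\Aut(\Delta)$, that preserve adjacency form a group of order $j|\Aut(\Delta)|$ containing $G$. The index is $2$ for $(3,F_{30})$ and $1$ otherwise, so the pair is in the tables.
\end{proof}

\section{$P$ is abelian}\label{ab}

\begin{proposition}\label{abelian}
Let $(\Gamma,G)$ be a small pair with $P$ abelian. Then $(A)$ or $(B)$ holds, or the pair is $(\Gamma_t^\pm,G_t^\pm)$, or $d=t$ and all the hypotheses of Lemma~\ref{ext} hold.
\end{proposition}

\begin{proof}
Here $d\ge t$. If $t<d<\infty$, then Lemma~\ref{chain} gives $|G|\ge3d\cdot3\cdot2^{2d-2}>8t4^t$. So $d=\infty$ or $d=t$. In the latter case, put $z=[x_0,x_d]$ and let $\ell\ge3$ be the order of $x_0x_d$.

\step{Case 1: $d=\infty$.} This is a special case of the theorem of Praeger and Xu~\cite{PX}, and we give a direct argument. Since $G_v$ is non-abelian, $E_v=P$. Write $|E|=2^{t+s}$, where $s\ge1$. As $E$ is a cyclic $\FF_2\gen a$-module, any $t+s$ consecutive $x_i$ form a basis. Let $r$ be the number of $E$-orbits. Then $a^r\in EG_v$ normalises $P$, so it fixes $x_0$ by Lemma~\ref{gens}. Hence $r\ge t+s$.

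Let $\lambda_i\colon E\to\FF_2$ have kernel $\gen{x_i,\dots,x_{i+t+s-2}}$. The kernels of $\lambda_{i-s+1},\dots,\lambda_i$ intersect in $P^{a^i}$. So
\[
v^{a^ie}\longmapsto(i;\lambda_{i-s+1}(e),\dots,\lambda_i(e))\qquad(e\in E)
\]
is an isomorphism from $\Gamma$ to $\C(r,s)$. If $s>r/2$, then $s>t$ and $r>2t$, so $r2^s>t2^{t+2}$. Thus $(A)$ holds.

\step{Case 2: $d=t$ and $z\in\Cen(E)$.} We sharpen the proof of Lemma~\ref{chain}. Now $x_{k-d}^{x_k}\in x_{k-d}\Cen(E)$ lies in $\Cen_k\setminus\Cen_{k+1}$ for every $k<2d$, so $c_0\ge4t$. The $\Cen_1$-orbit of $x_1$ contains a second element commuting with $x_{1-d}$, namely $x_{-1}^{x_{d-1}}$, so $c_1\ge4$. Also $z\in\Cen_{2d}$. Therefore
\[
|G|\ge4t\cdot4\cdot2^{2t-2}\cdot2=8t4^t .
\]
Equality must hold throughout. So $\Cen(E)=\gen z$ has order $2$, and the conjugates of $x_0$ are $x_i$ and $x_iz$ for $0\le i<2t$. Among these, only $x_0$ and $x_0z$ fail to commute with $x_t$. This gives the commutator relations in~\eqref{pres}, and shows that $x_{2t}\in\{x_0,x_0z\}$.

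Conjugating $x_0$ repeatedly by $x_0a$ gives $x_1,\dots,x_t,x_{t+1}z,\dots,x_{2t}z$. Hence exactly one of $a^{2t}$ and $(x_0a)^{2t}$ centralises $E$. Since $x_0a$ is an equally valid choice for $a$, we may assume that $a^{2t}\in\gen z$. Also $x_0a$ is not conjugate to $a^{-1}$, so $\varepsilon=0$ in Lemma~\ref{rev}. Thus $a^b=a^{-1}$ and $x_i^b=x_{t-1-i}$ for all $i$, and $b^2\in P\cap\Cen(E)=1$. Comparing orders, we find that the pair is $(\Gamma_t^\pm,G_t^\pm)$.

\step{Case 3: $d=t$, $z\notin\Cen(E)$ and $\ell=4$.} Here $z$ is central in $\gen{x_0,\dots,x_d}$, so it suffices to show that $c_{d+1}=2$. Suppose that $c_{d+1}\ge3$. Since $x_0^{x_d}\in\Cen_d\setminus\Cen_{d+1}$, we have $c_0\ge3d+1$. For $d\ge3$ this gives $|G|\ge(3d+1)3^{d+1}2^{d-2}>8d4^d$. For $d=2$, the four reflections of $\gen{x_{-1},x_1}$ are conjugate in $\Cen_1$, and $|\Cen_2|\ge9$ is a multiple of $4$. So $|G|\ge7\cdot4\cdot12>256$.

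\step{Case 4: $d=t$ and $\ell\ne4$.} For $k<d$, the dihedral group $\gen{x_{k-d},x_k}$ lies in $\Cen_k$. In this dihedral group, $x_k$ has at least two conjugates not commuting with it, so $c_k\ge3$. Also $P\le\Cen_d$.

Call the set of reflections of a conjugate of $\gen{x_0,x_d}$ a \emph{bundle}. Then $\nu\ge\ell-2$, and for prime $\ell$ two bundles share at most one element. If $\nu=\ell-1$, the bundles are disjoint and commute with one another, so that $E\cong\D_\ell^{\,d}$.

Suppose that $d\ge3$. Then $\gen{x_1,x_{1-d}}$ centralises $x_{-1}$, and $\gen{x_{-1},x_{d-1}}$ centralises $x_1$. These two subgroups of $\Cen_1$ therefore provide six distinct conjugates of $x_1$. So $c_1\ge6$ and $|G|\ge c_0c_13^{d-2}2^d\ge2d6^d$, which forces $d=3$ and $c_0c_1\le64$. Lemma~\ref{chain} now gives $\nu=2$. Hence $E\cong\Sym(3)^3$ and $(c_0,c_1,c_2)=(9,6,3)$. It follows that $\Cen_3=P$, $\Cen(E)=1$ and $G=\Aut(E)$. The vertices of $\Gamma$ are the conjugates of $(x_0,x_1,x_2)$ up to reversal, and an edge replaces this triple by $(x_1,x_2,x_3)$, where $x_3\ne x_0$ is in the bundle of $x_0$. So there is only one such pair, that of order $81$ in Table~\ref{sol}.

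Suppose that $d=2$, so that again $c_0c_1\le64$. All reflections of $\gen{x_{-1},x_1}$ are conjugate in $\Cen_1$, so $c_1\ge\ell$ and $c_0\ge2\ell-1$. Hence $\ell\in\{3,5\}$. If $\ell=5$, then $c_0\le12$ and $\nu\le6$, so the bundles are disjoint. Thus $c_0=10$, $\nu=4$ and $E\cong\D_5^2$, which gives $G=\D_5\wr\ZZ_2$ and $\Gamma=\C_5\Box\C_5$.

Let $\ell=3$. If $\nu=2$, then $E\cong\Sym(3)^2$ and $c_1=3$. If $\nu\ge4$, then $c_1\le5$. The $\Cen_1$-conjugates of the bundle containing $x_{-1}$ and $x_1$ cover the $\Cen_1$-orbit of $x_1$ uniformly, which is impossible on $4$ or $5$ points. So $c_1=3$ in either case. Hence $\Gamma$ lies over the $3$-valent graph $\Delta$ whose vertices are the conjugates of $x_0$ and whose edges are the conjugates of $\{x_0,x_1\}$. If $\Delta=F_6$, then $\nu=2$, and each orbit of $E\cong\Sym(3)^2$ maps bijectively onto the nine edges. By Lemma~\ref{cover}, $(B)$ holds.
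\end{proof}

\section{Case where $P$ is non-abelian}\label{nab}

Let $(G,P,a)$ be a non-abelian system, so that $d<t$. By Lemma~\ref{conc}, the involution $[x_0,x_d]$ is a product of some of $x_\sigma,\dots,x_{d-\sigma}$. It is fixed by an element reversing $x_0,\dots,x_d$. So the least and greatest indices occurring in it are $p$ and $d-p$ for some $p\ge\sigma$. Put $q=d-2p\ge0$, so that $t=2p+q+\sigma$, and define
\[
z_i=[x_{i-p},x_{i-p+d}],\qquad V_i=\gen{z_i,z_{i+p}},\qquad w_i=x_{i-p}x_{i+d}x_{i-p}.
\]
The least and greatest indices occurring in $z_i$ are $i$ and $i+q$. Therefore
\begin{gather}
[z_i,x_j]=1\quad(i-2p<j<i+d),\qquad [z_i,x_{i-2p}]=z_{i-p},\qquad [z_i,x_{i+d}]=z_{i+p},\label{zx}\\
[z_i,z_j]=1\quad(|i-j|<2p),\qquad [z_{i-p},z_{i+p}]=z_i.\label{zz}
\end{gather}
So $\gen{x_{i-p},x_{i+d}}$ induces $\Sym(3)$ on the four-group $V_i$, and $w_i$ interchanges $z_i$ and $z_{i+p}$. This group centralises $x_j$ for $i<j<i+p+q$, and hence $z_j$ for $i<j<i+p$.

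\subsection{Points and lines}

A \emph{corner} in a group $L$ consists of four-groups $V'=\gen{y_{-1},y_0}$ and $V=\gen{y_0,y_1}$ with $[y_{-1},y_1]=y_0$, and involutions $w'$ and $w$ that interchange $y_0$ with $y_{-1}$ and with $y_1$ respectively. It is \emph{split} if $y_0=e_0e_1$ for commuting involutions $e_0,e_1\in L$ that centralise $V$ and $V'$ and satisfy $e_0^{w'}=e_0$ and $e_1^w=e_1$. The \emph{standard corner} is $V_{-p},V_0,w_{-p},w_0$. When $q\ge1$ it is split, with $e_0=x_0$.

Suppose that $V$ and $V'$ are conjugate in $L$. Call the $L$-conjugates of $y_0$, of $V$ and of $\{V,V'\}$ \emph{points}, \emph{lines} and \emph{links}. The group $L$ is transitive on \emph{flags}, that is, on incident point--line pairs. So each point lies on the same number $m$ of lines, and each of these lines is linked to the same number $\mu\ge1$ of the other $m-1$. If $\mu=1$, the links form a $3$-valent graph $\Delta$ on the set of lines. Let $\nu_L$ be the number of points that do not commute with $y_0$. There are at least $1+2m+\nu_L$ points.

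\begin{lemma}\label{corner}
Consider a corner in $L$.
\begin{description}
\item[$(i)$] If it is split, then $e_0$ has at least $15$ conjugates in $L$.
\item[$(ii)$] If $V$ and $V'$ are conjugate, then $\nu_L\ge4m\mu+8\mu^2\ge16$.
\item[$(iii)$] If both conditions hold, then $\nu_L\ge40$. If moreover $m=2$ and there are at most $48$ points, then the points are the $45$ edges of $\Delta\cong F_{30}$, and $L$ induces $\Aut(F_{30})$.
\end{description}
\end{lemma}

\begin{proof}
For $(ii)$, consider sequences of points $y_0,u_1,u_2,u_3$ in which consecutive points span lines and consecutive lines are linked. There are $2m\cdot2\mu\cdot2\mu$ of them. The product $y_0u_2$ has order $4$ and square $u_1$, so $4m\mu$ distinct points occur as $u_2$. The elements $y_0$ and $u_3$ induce different transpositions on $\gen{u_1,u_2}$, so $y_0u_3$ has order divisible by $3$. Consequently $u_2$ is the only point of the last line whose product with $y_0$ has order $4$, and the sequence is determined by $u_3$ and that line. So at least $8\mu^2$ further points occur as $u_3$.

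Now let the corner be split. Extend $e_0,e_1$ to a sequence $(e_i)$ by the rules $e_i^{w'}=e_{-i}$ and $e_i^w=e_{2-i}$, and put $y_i=e_ie_{i+1}$. The relations
\[
[e_i,e_j]=1\quad(|i-j|\le2),\qquad [e_i,e_{i+3}]=y_{i+1}\ne1
\]
hold among $e_{-1},\dots,e_2$, and hence everywhere. So $Q=\gen{e_{-1},\dots,e_2}$ has order $16$. Say that $u\in Q$ \emph{starts at} $i$ if $u\in\gen{e_{i+1},\dots,e_2}e_i$. In that case $[e_{i+3},u]=y_{i+1}$.

Let $1\le k\le4$ and $g\in\{y_k,e_{k+1}\}$. Then $g$ commutes with $e_{k-1},\dots,e_{k+2}$, but with no element starting at $k-2$. If $u$ starts at $k-3$, then $[e_k,u]=y_{k-2}$. If $u$ starts at $k-4$, then $[e_k,[e_{k-1},u]]=y_{k-2}$. So $g$ commutes with no such $u$ either. Hence
\begin{equation}\label{CQ}
\Cen_Q(y_k)=\Cen_Q(e_{k+1})=\gen{e_{k-1},\dots,e_2}\qquad(1\le k\le3),
\end{equation}
and the mirror statement under $e_i\mapsto e_{1-i}$ also holds. The $Q$-orbits of $e_0,e_2,e_{-2},e_4$ thus have lengths $1,2,4,8$, proving $(i)$.

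For $(iii)$, we may assume by $(ii)$ that $\mu=1$. Suppose that $1\ne u\in\Cen_Q(y_4)$. Then $u$ starts at $-1$, and it centralises $e_1$ and $\tau=e_1y_4e_1$. Now $\tau$ interchanges $y_2$ with $y_3$ and fixes $e_3$, so $e_2^\tau=e_4$. Since $\mu=1$, it maps $\gen{y_1,y_2}$ to $\gen{y_3,y_4}$, so $y_1^\tau\in\{y_4,y_3y_4\}$. Thus $u$ centralises $e_1^\tau y_4=e_4y_1^\tau y_4\in\{e_4,e_3\}$, contrary to~\eqref{CQ}.

Therefore $y_2,y_{-2},y_3,y_{-3},y_4$ have pairwise non-conjugate stabilisers in $Q$, of indices $4,4,8,8,16$. None of these stabilisers contains the central element $y_0$, so $\nu_L\ge40$. Under the further hypotheses, the points are the edges of $\Delta$. We have found $45$ of them in one component, so $\Delta$ is connected. As $Q$ fixes an arc and acts faithfully, Theorem~\ref{census} completes the proof.
\end{proof}

\subsection{The cases $t=3$ and $t=4$}

Here $p=\sigma=1$, with $z_i=x_i$ if $t=3$ and $z_i=x_ix_{i+1}$ if $t=4$. We use the standard corner with $L=G$, and let $\gamma$ be the number of points. The group $P$ fixes the flag $(z_1,V_0)$, so $|G|\ge\gamma m2^t$. Lemma~\ref{corner} now gives the following.

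\begin{lemma}\label{t34}
In a non-abelian system, $|G|\ge336$ if $t=3$, and $|G|\ge1440$ if $t=4$. If $t=4$ and $|G|\le1536$, then $\Delta\cong F_{30}$ and $G=\Aut(\Delta)$.
\end{lemma}

\begin{proposition}\label{small}
A small pair with $P$ non-abelian and $t\le4$ is in the tables.
\end{proposition}

\begin{proof}
Since $G_v$ fixes the link $\{V_0,V_1\}$, the number $\gamma m\mu/2$ of links divides $|\V\Gamma|$. Suppose that $\mu\ge2$. If $m\ge4$, there are at least $73\cdot4>256$ links. So $m=3$, $\mu=2$ and $\gamma\ge63$, which forces $t=4$ and $|\Cen(z_1):G_v|=3$. Then $\Cen(z_1)$ induces $\Sym(3)$ on the lines through $z_1$, with kernel $P\cong\ZZ_2\times\D_4$. This group has no automorphism of order $3$. So the elements of order $3$ in $\Cen(z_1)$ centralise $V_0\le P$, a contradiction.

Thus $\mu=1$ and $\Gamma$ lies over $\Delta$. By Lemma~\ref{cover} we may assume that $\Delta$ is $F_{14}$ or $F_{30}$. The kernel $K$ of the action on $\Delta$ fixes all links, hence all points, and so centralises $E_0=\gen{z_i:i\in\ZZ}$. By~\eqref{zz} the group $E_0$ is perfect. It equals $E$ if $t=3$, and has index at most $2$ in $E$ if $t=4$. So $E_0$ induces $\PSL(2,7)$ or $\Alt(6)$ on $\Delta$. If $t=4$, then $E$ induces $\Sym(6)$, because $16\nmid|\Alt(6)|$. In each case $E\cap K=E_0\cap K$, and $E$ induces an edge-transitive group with edge-stabiliser of order $2^t$. If $E\cap K=1$, Lemma~\ref{cover} finishes the proof.

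Otherwise $E_0$ is a proper covering group of $\PSL(2,7)$ or $\Alt(6)$, whose Schur multipliers have orders $2$ and $6$~\cite{Atlas}. As $\gen{z_0,z_2}\cong\D_4$ meets $K$ trivially, $|E_0\cap K|$ is odd by Gasch\"utz's theorem. Hence $E_0=3.\Alt(6)$, $t=4$ and $|\V\Gamma|=135$. The preimage in $\Gamma$ of a triangle of $\Line(F_{30})$ admits a regular subgroup of $E_0$ of order $9$. Since $3.\Alt(6)$ has no element of order $9$, this preimage is not a $9$-cycle, so it consists of three triangles. Thus $\Gamma$ is the line graph of a $3$-valent $5$-arc-transitive graph of order $90$, which is $F_{90}$.
\end{proof}

\subsection{The case $t\ge5$}

The following result is proved in Section~\ref{proofkey}.

\begin{theorem}\label{key}
If a non-abelian system has $t\ge5$ and $|G|\le8t4^t$, then $t=8$ and $|G|=2\cdot1440^2$. Up to isomorphism, at most one locally-$\D_4$ pair gives such a system.
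\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{proof}

A pair that is not small satisfies $(C)$ strictly, and no pair in the tables gives equality in $(C)$. It therefore suffices to show that a small pair satisfies $(A)$ or $(B)$, or is $(\Gamma_t^\pm,G_t^\pm)$. For non-abelian $P$, this follows from Proposition~\ref{small} and Theorem~\ref{key}, the unique pair with $t=8$ being the last one in Table~\ref{nsol}.

For abelian $P$, Proposition~\ref{abelian} leaves the case where Lemma~\ref{ext} produces a non-abelian system $(G/K,H/K,aK)$ with $|H/K|=2^{t'}$ and $t'>t$. Since $2\cdot1440^2>8\cdot7\cdot4^7$, Theorem~\ref{key} gives $t'\le4$. Lemma~\ref{t34} then gives $t=3$, $t'=4$, $K=1$ and $G=\Aut(F_{30})$. By the uniqueness in Lemma~\ref{gens}, the new system has the same sequence $(x_i)$. The group $G_v$, of index $90$, preserves $\{z_0,z_1\}=\{x_0x_1,x_1x_2\}$, which is a path of length $2$ in $F_{30}$. The element $a$ maps this path to $\{z_1,z_2\}$. Hence $\Gamma\cong\mathrm{A_3G}(F_{30})$, and $(B)$ holds.\qed

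\section{Proof of Theorem~\ref{key}}\label{proofkey}

We argue by induction on $|G:P|$, keeping the notation of Section~\ref{nab}. Put
\[
Y=\gen{x_0,\dots,x_{p+q-1}},\qquad U=\gen{x_1,\dots,x_{p+q-1}},\qquad Z=\gen{z_0,\dots,z_{p-1}}\le Y.
\]
As $Y=\gen{U,z_0}$, the index $c_{p+q-1}=|\Cen(U):\Cen(Y)|$ is the length of the $\Cen(U)$-orbit of $z_0$. It is at least $3$, because $x_{-p},x_d\in\Cen(U)$.

\step{Claim 1.} \emph{We have $q\le p$. Hence $t\le4p$ and $p\ge2$.}

Suppose that $q>p$. The standard corner lies in $\Cen(x_1,\dots,x_{q-1})$, so $c_{q-1}\ge15$ by Lemma~\ref{corner}. As $3p<d$, the group $\gen{x_d,x_{d+p},x_{d+2p},x_{d+3p}}$ is abelian of order $16$. Suppose that a non-trivial element $u$ of it centralises $x_0$, and let $d+jp$ be its greatest index, so that $j\ge1$. Then $\Cen(x_0)$ contains $[x_{jp},u]=z_{(j+1)p}$. Taking commutators with $x_{(j-1)p},\dots,x_p$ in turn gives $z_{2p}\in\Cen(x_0)$, contrary to~\eqref{zx}.

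So $x_0$ has $16$ conjugates not commuting with $x_d$, and $c_0\ge c_1+17\ge32$. Hence $|G|\ge32\cdot15^{q-1}3^p2^{3p+q}$. Since $t\le3p+q\le4q-3$ and $q\ge2$, we obtain the contradiction
\[
|G|/4^t\ge2(15/2)^q(3/8)^p\ge\tfrac{16}3(45/16)^q>8(4q-3)\ge8t.\quad{}_\blacksquare
\]

Let $\rho=aw_0$, and note that $\rho^p=w_{-1}w_{-2}\cdots w_{-p}\,a^p$. Let $U'=U^{\rho^p}$, and let $U^*$ be the set of elements of $Y$ that lie in both or in neither of $U$ and $U'$.

\step{Claim 2.} \emph{The element $\rho$ normalises $Y$ and permutes $z_0,\dots,z_{p-1}$ cyclically. The $\gen\rho$-conjugates of $U^*$ intersect in $Z$. In particular, $U\ne U'$ if $q\ge1$.}

We have $x_i^\rho=x_{i+1}$ for $0\le i\le p+q-2$, and $z_{p-1}^\rho=z_0$. Identify $x_i\in Y$ with $T^i$, and $z_0$ with the corresponding polynomial $f$ of degree $q$. Then $Y=\FF_2[T]/(f\cdot(1+T^p))$, and $\rho$ acts as multiplication by $T$. An element with least index $i$ is moved out of $U$ by $\rho^{-i}$, so the $\gen\rho$-conjugates of $U$ intersect trivially. Now $y\in U^*$ if and only if $(1+T^{-p})y\in U$. So the required intersection is the annihilator of $1+T^p$, which is $(f)=Z$.~$_\blacksquare$

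\smallskip
Put $r=p-\sigma$, and let $h$ be the product of the $w_{-i}$ with $r<i<\sigma$, in order of increasing $i$.

\step{Claim 3.} \emph{We have $[z_{-p},z_p^h]=z_0$.}

Consider the abelian groups $A=\gen{x_{-p},\dots,x_{d-p-1}}$ and $A^a$. By Lemma~\ref{conc}, both are normalised by $x_j$ for $-p-\sigma<j<d-p+\sigma$, and hence by $h$. Since $z_p\in A^a\setminus A$, we get $z_p^h\in z_p(A\cap A^a)$. As $z_{-p}\in A$, the claim follows from~\eqref{zz}.~$_\blacksquare$

\smallskip
We now centralise the $z_i$ one at a time. Let $\gamma_k$ be defined from $(z_i)$ as $c_k$ was from $(x_i)$. Put $L=\Cen(z_1,\dots,z_{p-1})$, so that $\gamma_{p-1}$ is the length of the $L$-orbit $\Omega$ of $z_0$. By~\eqref{zz}, the proof of the first sentence of Lemma~\ref{chain} applies to $(z_i)$, with $2p$ in place of $d$. Combining it with Lemma~\ref{corner}$(ii)$ for the standard corner in $G$, we get
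\begin{equation}\label{gam}
|G|=\gamma_0\cdots\gamma_{p-1}|\Cen(Z)|,\qquad\gamma_0\ge\dots\ge\gamma_{p-1},\qquad\gamma_0\ge6p+14.
\end{equation}

\step{Claim 4.} \emph{We have $\sigma=p$.}

Suppose that $r\ge1$. On $W=\gen{x_\sigma,\dots,x_d}$, the element $x_0$ multiplies $x_d$ by $z_p$, and $x_t$ multiplies $x_\sigma$ by $z_{\sigma+p}$. Each fixes the other generators, and both multipliers lie in $\gen{x_{\sigma+1},\dots,x_{d-1}}$. So these automorphisms commute. If $c_{d-\sigma+1}=2$, then Lemma~\ref{ext} and induction give $|G|>8t4^t$. Hence $c_{d-\sigma+1}>2$.

For $k=d-\sigma+1$, the group $\Cen_k$ centralises $z_{k-d+p}$ and conjugates $x_k$ to $x_kz_{k-d+p}$, so $c_k$ is even. Thus $c_{d-p},\dots,c_{d-\sigma+1}$ are all at least $4$, and $|\Cen(Y)|=|\Cen_{d-p}|\ge4^{r+2}2^{t-2}$. Since $t=3\sigma+2r+q\le4p$, this yields
\begin{equation}\label{upper}
\gamma_0\cdots\gamma_{p-1}\,|\Cen(Z):\Cen(Y)|\le8p\cdot8^\sigma2^q.
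\end{equation}
We estimate the left-hand side in three steps.

\smallskip
\emph{(a) If $\Cen(U)\le X\le G$, then the $X$-orbit of $z_0$ has length $n\ge6$. If $n\le8$, this orbit generates an abelian group of order $8$.}

Call the $X$-conjugates of $z_0$ and $V_0$ points and lines. Each point lies on the same number $m$ of lines. We have $m\ge2$, since $z_p$ has $c_{d-p}\ge4$ conjugates under $\Cen(Y)$. As $n\ge2m+1$ and $3\mid mn$, the only possibilities with $n\le8$ are $(m,n)=(2,6),(3,7),(3,8)$. In these cases a point is collinear with all but at most one of the others. So by parity it commutes with all of them. Two lines through a point generate a group of order $8$ containing five points. A point outside this group would be collinear with four of the five, giving five points outside, which is too many.

\smallskip
\emph{(b) We have $\gamma_{\sigma-1}\ge9$.}

Suppose not, and apply (a) to $L$, to $\Cen(z_1,\dots,z_{\sigma-1})$ and to $\Cen(z_{r+1},\dots,z_{p-1})$. In the last group the orbit of $z_0$ is that of $z_p$, so it too has length $\gamma_{\sigma-1}$. We find that $M=\gen\Omega$ is abelian of order $8$, and is normalised by all three groups. Let $M'=M^{a^{-p}}$. As $\rho^p\in L$, the product $w_{-1}\cdots w_{-p}$ conjugates $M$ to $M'$. But $w_{-i}$ normalises $M$ for $1\le i\le r$, and normalises $M'$ for $\sigma\le i\le p$. Hence $M^h=M'$. This abelian group contains $z_p^h$ and $z_{-p}$, contrary to Claim~3.

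\smallskip
\emph{(c) We have $|\Cen(Z):\Cen(Y)|\ge2^q$.}

We may assume that $q\ge1$. Then $U$, $U'$ and $U^*=\gen{U\cap U',z_0}$ are distinct hyperplanes of $Y$. As $\Cen(U)\cap\Cen(U')=\Cen(Y)$, step (a) gives $|\Cen(U\cap U'):\Cen(Y)|\ge36$. If $\Cen(U^*)=\Cen(Y)$, then $z_0$ has at least $36$ conjugates under $\Cen(U\cap U')\le L$. Then~\eqref{upper} gives $36^p\le p16^p$, which is false. So some element of $G$ has centraliser exactly $U^*$ in $Y$. By Claim~2, we can descend from $Y$ to $Z$ in $q$ steps by intersecting with conjugates of $U^*$, and the centraliser grows at each step.

\smallskip
Substituting (a)--(c) and~\eqref{gam} into~\eqref{upper}, we obtain
\[
64p\ge(6p+14)(9/8)^{\sigma-1}6^r\ge6(6p+14)(9/8)^{p-2}\ge\tfrac34(6p+14)(p+6).
\]
This says that $9p^2-53p+126\le0$, which is false for every real $p$.~$_\blacksquare$

\step{Claim 5.} \emph{We have $p=q=2$, and so $t=8$.}

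Now $\rho^p=ha^pw_0$. Conjugating Claim~3 by $a^pw_0$ gives $[z_p,z_p^{\rho^p}]=z_0$. So $V_0$, $w_0$ and their conjugates under $\rho^p\in\Cen(Z)$ form a corner in $L$ whose four-groups are conjugate. If $q\ge1$, it is split by any $e_0\in U'\setminus U$. Write $\gamma=|\Omega|$. By Lemma~\ref{corner}, $\gamma\ge\nu_L+5$, where $\nu_L\ge16$ if $q=0$ and $\nu_L\ge40$ if $q\ge1$.

For $0\le j,k<p$ with $j\ne k$, the set $\Omega_k=\Omega^{\rho^k}$ is centralised by $z_j$. So the sets $\Omega_0$, $\{z_1\}$ and $\Omega_k\setminus\Cen(z_k)$ for $1\le k<p$ are disjoint. Hence
\[
\gamma_0\ge\gamma+1+(p-1)\nu_L .
\]

The group $P_*=\gen{x_{-p},\dots,x_{d-1}}$ has order $2^t$, centralises $Z$, and normalises $V_0$ and $V_{-1}$. Since $\rho^p$ moves $V_0$, the index $\kappa=|\Cen(Z):P_*|$ is at least $2$. If $p=2$, use Lemma~\ref{rev} to find $b'$ reversing $z_{-1},\dots,z_3$. Then $b'w_0$ fixes $z_0,z_1,z_2$, and maps $z_{-1}=z_2^{\rho^{-1}}$ to $z_2^\rho$, which does not commute with $z_{-1}$. So for $p=2$ the pair $(V_0,V_{-1})$ has at least four images under $\Cen(Z)$, and $\kappa\ge4$.

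By~\eqref{gam}, $\kappa\gamma_0\gamma^{p-1}\le8t2^t$, where $t=3p+q$. This fails in each of the following cases:
\[
\begin{array}{l|l|l}
&\kappa\gamma_0\gamma^{p-1}\text{ is at least}&8t2^t\text{ is at most}\\\hline
p\ge3,\ q=0&32p\cdot21^{p-1}&24p\cdot8^p\\
p\ge3,\ q\ge1&80p\cdot45^{p-1}&32p\cdot16^p\\
p=2,\ q=0&4\cdot38\cdot21=3192&3072\\
p=2,\ q=1&4\cdot86\cdot45=15480&7168
\end{array}
\]
Only $p=q=2$ remains.~$_\blacksquare$

\smallskip
We now have $\kappa\gamma_0\gamma\le16384$ with $\kappa\ge4$, $\gamma\ge45$ and $\gamma_0\ge\gamma+41$. Hence $\kappa=4$, $\gamma\le46$ and $\gamma_0\le91$. In particular, each point of $\Omega$ is on two lines. By Lemma~\ref{corner}, each of $\Omega_0$ and $\Omega_1$ is the edge set of a copy of $F_{30}$, in which two points commute only if they are collinear.

Suppose that $y\in\Omega_0\cap\Omega_1$. Then $y$ commutes with $z_0$ and $z_1$, so it is collinear with $z_0$ in $\Omega_0$ and with $z_1$ in $\Omega_1$. Since $P_*$ normalises the lines concerned, $[y,P_*]\le\gen{z_0}\cap\gen{z_1}=1$. But $z_0$ is the only point of $V_0\cup V_0^{\rho^2}$ commuting with both $x_{-2}$ and $z_2$, and $z_0\notin\Omega_1$. So $\Omega_0$ and $\Omega_1$ are disjoint.

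At most one further conjugate of $z_0$ exists, and $z_0$ would have to fix it. Thus $z_0$, and with it every point of $\Omega_0$, centralises all conjugates outside $\Omega_0$. So $\Omega_0$ is a component of the non-commuting graph on the class of $z_0$, and $\gamma_0=90$. This gives $|G|=90\cdot45\cdot4\cdot2^8=2\cdot1440^2$, and a homomorphism $G\to\Aut(F_{30})\wr\ZZ_2$. Its kernel lies in the stabiliser of $(V_0,V_{-1})$ in $\Cen(Z)$, which is $P_*$ because $\kappa=4$. By (S3) the kernel is trivial, so the homomorphism is an isomorphism.

Finally, let the system come from a pair $(\Gamma,G)$. By Lemma~\ref{rev}, the stabiliser of $v^{a^{-2}}$ preserves $\{(z_0,V_0),(z_1,V_{-1})\}$. So the $8100$ vertices of $\Gamma$ are the $90^2$ ways of choosing one flag from each copy of $F_{30}$. The element $a$ maps this vertex to $\{(z_2,V_0),(z_1,V_1)\}$. Thus the neighbours of a vertex are obtained by changing the point of one flag and the line of the other, and the pair is determined.\qed

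\section{Additional remarks}

\subsection{The role of the census}

Theorem~\ref{census}, whose list was obtained with computer assistance, is used only for $t\le4$ and to recognise $F_{30}$ when $t=8$. In the latter case, the inequality $|G|\ge4\cdot86\cdot45\cdot2^8>8\cdot7\cdot4^7$ already suffices for the induction. So for $t\ge5$ with $t\ne8$, both the bound and the case of equality depend on no quoted result other than Lemma~\ref{conc}.

\subsection{Cubic vertex-transitive graphs}

In~\cite{PSV}, bounds for all $4$-valent arc-transitive graphs and for $3$-valent vertex-transitive graphs are deduced from Theorem~\ref{main}. The deductions use only the theorems of Gardiner and Tutte and the contraction of an invariant perfect matching. Those bounds are therefore also independent of the Classification of Finite Simple Groups.

\end{document}
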